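\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\fso}{[\omega]^{<\omega}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Fr}{\mathfrak{Fr}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
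\newcommand{\BI}{\textbf{I}}
\newcommand{\BII}{\textbf{II}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pf}[1]{\bigskip\noindent\underline{PROOF OF #1:}\ }

\begin{document}

\title{Undetermined Filter Games and the Strength of Their Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a filter for which three of Laflamme's games are
undetermined. Its dual ideal is $\om$-hitting and not Kat\v etov--Blass above
$\mathcal{ED}_{\rm fin}$, which settles a problem recorded by Guzm\'an and
Navarro-Castillo. For every game in Laflamme's paper we then find the
consistency strength of its determinacy for $\Sig$ filters. Up to equivalence
and duality, four games require an inaccessible cardinal and the others do not.
The Category Dichotomy for projective ideals is also equiconsistent with an
inaccessible cardinal.
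\end{abstract}

\maketitle

\section{Introduction}

In \cite{L}, Laflamme attached a family of infinite games to each filter $\CF$
on the natural numbers. For each game and each player he found a property of
$\CF$ equivalent to the existence of a winning strategy; further games were
treated in \cite{LL}. These theorems do not say whether the two properties
exhaust all cases. Our purpose is to decide when they do.

Filters are proper and contain the Fr\'echet filter $\Fr$ of cofinite sets.
They may live on any countably infinite set. We write $\CF^*$ for the dual
ideal, $\CF^+$ for the family of sets outside $\CF^*$, and $\CF\rest A$ for the
trace of $\CF$ on $A\in\CF^+$. Subsets of $\om$ are identified with points of
$2^\om$.

Each of the $\om$ rounds of $\GG(\CX,\CY,\CZ)$ consists of a move $X\in\CX$ by
\BI{} and a \emph{reply} by \BII. A reply is a one-point subset of $X$ if
$\CY=\om$, and a nonempty finite subset of $X$ if $\CY=\fso$. The
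\emph{outcome} is the union of the replies, and \BII{} wins when it lies in
$\CZ$. A game is \emph{determined} if one player has a winning strategy.

Five games are central. Their characterizations are Theorems 2.2, 2.7, 2.16,
2.9--2.10 and 2.20 of \cite{L}.

\medskip
\begin{center}\small
\begin{tabular}{l|l|l}
 & \BI{} has no winning & \BII{} has a winning\\
game & strategy iff $\CF$ is & strategy iff $\CF$ is\\ \hline
$\GG_Q(\CF)=\GG(\Fr,\om,\CF^+)$ & a weak Q-filter & $\om$-diagonalizable\\
$\GG_R(\CF)=\GG(\CF,\om,\CF^+)$ & weakly Ramsey & $\om$-+-diagonalizable\\
$\GG_P(\CF)=\GG(\CF,\fso,\CF^+)$ & a weak P-filter &
   $\om$-diag.\ by $\CF$-universal sets\\
$\GG_R^+(\CF)=\GG(\CF^+,\om,\CF^+)$ & +-Ramsey & countably generated\\
$\GG_P^+(\CF)=\GG(\CF^+,\fso,\CF^+)$ & a P$^+$-filter &
   $\om$-diag.\ by $\CF^+$-universal sets
\end{tabular}
\end{center}
\medskip

\noindent Our proofs use only the two notions in the first line.

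\begin{defn}
\begin{enumerate}
\item $\CF$ is a \emph{weak Q-filter} if every partition into finite sets has a
partial selector in $\CF^+$.
\item $\CF$ is \emph{$\om$-diagonalizable} if there are countably many infinite
sets such that each member of $\CF$ almost contains one of them. Otherwise
$\CF^*$ is called \emph{$\om$-hitting}.
\end{enumerate}
\end{defn}

Every game of \cite{L} either is equivalent or dual to one of these five, or is
determined for all meager filters. Indeed, Lemma 3.1 and Theorem 3.2 of
\cite{L} reduce everything to the payoffs $\CF$ and $\CF^+$. With these payoffs
the games with $\CX=[\om]^\om$ are always determined
\cite[Theorems 2.3--2.5]{L}. If $\CF$ is meager, \BI{} wins all games with
payoff $\CF$ and \BII{} wins $\GG(\Fr,\fso,\CF^+)$
\cite[Theorems 2.11, 2.12]{L}.

The determinacy of the five games lies behind several dichotomies for ideals.
Laczkovich and Rec\l aw \cite{LR} used $\GG_P$ to decide when a Borel filter is
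separated from its dual by an $F_\sigma$ set. The game $\GG_R$ underlies
Hru\v s\'ak's \emph{Category Dichotomy} \cite{Hr}: for a Borel ideal $\CI$,
\[
 \CI\le_K{\rm nwd}\quad\mbox{or}\quad
 \mathcal{ED}\le_K\CI\rest A\ \mbox{ for some } A\notin\CI .
\]
Here $\CI\le_K\CJ$ means that some function pulls every member of $\CI$ back to
a member of $\CJ$, and $\le_{KB}$ asks for a finite-to-one function. The ideal
nwd consists of the nowhere dense sets of rationals, and $\mathcal{ED}$ is
generated by the columns of $\om\times\om$ and the graphs of functions. Let
$\mathcal{ED}_{\rm fin}$ be its restriction to $\{(n,m):m\le n\}$. Then $\CF$
fails to be a weak Q-filter exactly when
$\mathcal{ED}_{\rm fin}\le_{KB}\CF^*$ (see \cite{GN}), and the dichotomy
corresponding to $\GG_Q$ was proved for analytic ideals in \cite{HMTU}.

The strongest earlier results known to us are as follows. Guzm\'an and
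Navarro-Castillo \cite{GN} proved that the five games are determined, and the
Category Dichotomy holds, for analytic ideals in ZFC and for all ideals in the
Solovay model. They record that it is unknown whether ZFC is consistent with
the determinacy of $\GG_Q$ for \emph{all} filters (see the remark after their
Theorem 18). Kwela and Sabok \cite{KS} handled $\GG_R$ and $\GG_P$ for
coanalytic ideals. Dow, Figueroa-Sierra, Guzm\'an and Hru\v s\'ak \cite{DFGH}
found a ZFC counterexample to the Category Dichotomy. Figueroa-Sierra,
Guzm\'an, Hru\v s\'ak and Kwela \cite{FGHK} proved this dichotomy for
coanalytic ideals, and used $\mathfrak b$-scales to show that it consistently
fails for a $\Delta^1_2$ ideal. A scale can be destroyed by adding a dominating
real. To show that an inaccessible cardinal is needed we want examples that
survive as long as $\om_1$ does, and we obtain them from a Hausdorff gap.

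We close the introduction by putting the games in a common form. Fix $\CY$ and
a nonempty family $\CX$ of nonempty sets. Call a family $\CA$ of subsets of
$\om$ \emph{small} if every $X\in\CX$ admits a reply contained in no member of
$\CA$. Call it \emph{$\sigma$-small} if it is a countable union of small
families. Smallness depends only on the collection $E(\CA)$ of finite subsets
of members of $\CA$. Put $[E]=\{A:[A]^{<\om}\sub E\}$. A small family $\CA$ is
contained in the closed small family $[E(\CA)]$.

Part (1) below is Laflamme's argument in the language of coverings. Part (2) is
essentially the method of \cite{GN}, which rests on Solecki's covering theorem
\cite{So}. We shall need the proof as well as the statement.

\begin{lem}\label{SMALL}
Let $\CH$ be closed under subsets, and consider $\GG(\CX,\CY,\CH^c)$.
\begin{enumerate}
\item \BII{} has a winning strategy if and only if $\CH$ is $\sigma$-small.
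\item \BI{} has a winning strategy if and only if some analytic subset of $\CH$
is not $\sigma$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given small families $\CA_k$, player \BII{} chooses in round $k$ a reply
contained in no member of $\CA_k$. The outcome then avoids $\bigcup_k\CA_k$.

Conversely let $\tau$ be winning for \BII. For a finite sequence $p$ of moves
of \BI, the family
\[ \CA_p=\{A:\tau(p^\frown X)\not\sub A\mbox{ for all }X\in\CX\} \]
is small. For each $p$ and each reply of the form $\tau(p^\frown X)$, select
one $X$ producing that reply. Only countably many $p$ are built from selected
moves. If $A\in\CH$ belonged to $\CA_p$ for none of them, there would be a play
following $\tau$ whose outcome is a subset of $A$, and so lies in $\CH$.

(2) The outcomes of a winning strategy for \BI{} form an analytic subset of
$\CH$. By the first paragraph it is not $\sigma$-small.

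For the converse, let $T$ be any tree on $2\times\kappa$ with projection
$p[T]\sub\CH$. Write $T_u$ for the tree of nodes comparable with $u$. Put
$T^0=T$ and
\[ T^{\xi+1}=\{u\in T^\xi : p[T^\xi_u]\mbox{ is not small}\}, \]
take intersections at limits, and let $T^\infty$ be the final tree. If
$T^\infty=\emptyset$, then $p[T]$ is covered by those sets $p[T^\xi_u]$ with
$u\in T^\xi\sm T^{\xi+1}$. These are small, and when $\kappa=\om$ there are
countably many of them.

If $T^\infty\ne\emptyset$, then \BI{} wins as follows. He keeps a node
$u\in T^\infty$ and plays some $X$ all of whose replies are in
$E(p[T^\infty_u])$. After a reply $s$ he properly extends $u$ within
$T^\infty$ so that its first coordinate takes the value $1$ on $s$. The nodes
form a branch, whose projection is in $\CH$ and contains the outcome.
\end{proof}

\section{Filter Games}

A winning strategy for \BI{} in $\GG_Q$ or $\GG_P$ also wins $\GG_R$, and one
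for \BII{} in $\GG_R$ also wins $\GG_Q$ and $\GG_P$. The same relations hold
between $\GG_P^+$ and $\GG_R^+$. We use these facts without further comment.

Our first theorem answers the problem from \cite{GN} negatively.

\begin{theorem}\label{ZFC}
There is a filter $\CF$ for which $\GG_Q(\CF)$, $\GG_R(\CF)$ and $\GG_P(\CF)$
are all undetermined. In particular, there is an $\om$-hitting ideal $\CI$ with
$\mathcal{ED}_{\rm fin}\not\le_{KB}\CI$.
\end{theorem}

For two of these games, determinacy can be made to fail on every positive set
at once, and in a definable way.

\begin{theorem}\label{HER}
There is a filter $\CF$ such that
\begin{enumerate}
\item $\GG_R(\CF\rest A)$ and $\GG_P(\CF\rest A)$ are undetermined for every
$A\in\CF^+$;
\item the Category Dichotomy fails for $\CF^*$.
\end{enumerate}
If $\om_1^{L[r]}=\om_1$ for a real $r$, then $\CF$ can be taken to be
$\Pi^1_3(r)$.
\end{theorem}

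Next we pass to the projective classes just beyond the ZFC results quoted
above.

\begin{theorem}\label{EQ}
The following are equivalent.
\begin{enumerate}
\item $\om_1^{L[r]}<\om_1$ for every real $r$.
\item $\GG_R(\CF)$ is determined for every $\Sig$ filter $\CF$.
\item $\GG_P(\CF)$ is determined for every $\Sig$ filter $\CF$.
\item $\GG_R^+(\CF)$ is determined for every coanalytic filter $\CF$.
\item $\GG_P^+(\CF)$ is determined for every coanalytic filter $\CF$.
\item $\GG_Q(\CF)$ is determined for every $\Sig$ filter $\CF$, and for every
real $r$ there is a Cohen real over $L[r]$.
\end{enumerate}
\end{theorem}

The main point is that each of (2) and (3) implies (1); for (4) and (5) a
standard example suffices. The clause about Cohen reals in (6) cannot be
dropped, as one sees by applying the next theorem over $L$.

\begin{theorem}\label{MATH}
After a countable support iteration of Mathias forcing of length $\om_2$ over a
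model of {\rm CH}, every $\Sig$ filter $\CF$ is meager and $\GG_Q(\CF)$ is
determined.
\end{theorem}

Together these results account for every game of \cite{L}.

\begin{cor}\label{CON}
\begin{enumerate}
\item Let $\GG$ be any one of $\GG_R,\GG_P,\GG_R^+,\GG_P^+$. The determinacy of
$\GG$ for all $\Sig$ filters is equiconsistent with an inaccessible cardinal,
and so is its determinacy for all projective filters.
\item If {\rm ZFC} is consistent, then it is consistent that all the games of
\cite{L} not equivalent or dual to one of these four are determined for all
$\Sig$ filters.
\item The Category Dichotomy for projective ideals is equiconsistent with an
inaccessible cardinal.
\end{enumerate}
\end{cor}

\section{Proofs}

We first build an auxiliary filter $\CG$ and prove three lemmas about it.

Fix a Hausdorff gap \cite{Ha}. This is a sequence of pairs
$(a_\alpha,b_\alpha)$, $\alpha<\om_1$, of infinite subsets of $\om$ with the
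following properties. For $\alpha<\beta$ we have
$a_\alpha\sub^*a_\beta\sub^*b_\beta\sub^*b_\alpha$, and $a_\beta\sm a_\alpha$
is infinite. Moreover
\[ \{\alpha<\beta: a_\alpha\sm b_\beta\sub n\}\mbox{ is finite for all }
   \beta<\om_1,\ n<\om. \]
No set $c$ satisfies $a_\alpha\sub^*c\sub^*b_\alpha$ for all $\alpha$.
Otherwise $a_\alpha\sm n\sub c\sub b_\alpha\cup n$ would hold for a fixed $n$
and uncountably many $\alpha$, against the displayed condition.

If $\om_1^{L[r]}=\om_1$, we carry out Hausdorff's recursion in $L[r]$, always
making the least choice. The properties above then hold in $V$, and
$\alpha\mapsto(a_\alpha,b_\alpha)$ is $\Sigma_1(r)$ over the set $HC$ of
hereditarily countable sets. Recall that a set of reals which is $\Sigma_n(r)$
over $HC$ is $\Sigma^1_{n+1}(r)$; see \cite[Chapter 25]{J} for this and the
other facts on $\Sig$ sets used below.

Define subsets of $2^\om$ by
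\[ \Lambda_\alpha=\fso\cup\{a_\xi:\xi<\alpha\},\qquad
   \Lambda=\bigcup_{\alpha<\om_1}\Lambda_\alpha,\qquad
   M_\alpha=\Lambda_\alpha\cup\{c:a_\alpha\sub^*c\sub^*b_\alpha\}. \]
Take the singletons $\{x\}$, $x\in\Lambda_\alpha$, and the sets
$\{c:a_\alpha\sm n\sub c\sub b_\alpha\cup n\}$, $n\in\om$. Let $\CK_\alpha$ be
the family they generate under finite unions and intersections with clopen
sets. It is a countable family of compact sets with union $M_\alpha$. The next
lemma is a form of the classical fact that a gap gives a $\lambda'$-set (see
\cite{M2}).

\begin{lem}\label{GAP}
\begin{enumerate}
\item Let $K\in\CK_\beta$ for some $\beta\ge\alpha$; for instance, $K$ may be
any finite subset of $\Lambda$. For each clopen $U\supseteq K$ there is
$K'\in\CK_\alpha$ with $K\sub K'\sub U$.
\item The sets $M_\alpha$ decrease, and their intersection is $\Lambda$.
\item $\Lambda$ is uncountable, dense and meager, and has no perfect subset.
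\end{enumerate}
\end{lem}

\begin{proof}
Each generator of $\CK_\beta$ is contained in a generator of $\CK_\alpha$,
which gives (1). Part (2) follows from (1) and the fact that no set fills the
gap.

Clearly $\Lambda$ is uncountable and dense. Suppose $P\sub\Lambda$ is perfect,
and choose $\alpha$ with $P\cap\Lambda_\alpha$ dense in $P$. Then
$P\cap\Lambda_\alpha=\{c\in P:a_\alpha\not\sub^*c\}$ is a countable dense
$G_\delta$ subset of $P$, which is impossible. In particular $2^\om\sm\Lambda$
contains a countable set dense in $2^\om$. By (2) some $M_\alpha$ misses this
set. Being $F_\sigma$, that $M_\alpha$ is meager, and so is $\Lambda$.
\end{proof}

Let $D$ be the countable set of finite sequences of clopen subsets of $2^\om$.
For $x,y\in2^\om$, consider the sequences in which $x$ appears before $y$:
\[ A_{x,y}=\{(C_0,\dots,C_{k-1})\in D:
   (\exists i<k)\ x\in C_i\mbox{ and }y\notin C_0\cup\dots\cup C_i\}. \]
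The map $(x,y)\mapsto A_{x,y}$ is continuous, and
$A_{x,y}\cap A_{y,x}=\emptyset$.

Let $\CG$ be generated by the cofinite sets and the sets $A_{x,y}$ with
$x\in\Lambda$ and $y\notin\Lambda$. Its members are the sets which almost
contain some
\[ A_{s,t}=\bigcap\{A_{x,y}:x\in s,\ y\in t\}, \]
where $s\sub\Lambda$ and $t\sub2^\om\sm\Lambda$ are finite. Every sequence
whose first term includes $s$ and misses $t$ lies in $A_{s,t}$, so $\CG$ is
proper.

\begin{lem}\label{NOII}
Let $\CF$ be a filter on a countable set $N$, and let $\pi:N\to D$ satisfy
$\pi^{-1}[B]\in\CF$ for all $B\in\CG$. Then \BII{} has no winning strategy in
$\GG_P(\CF)$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{SMALL} covers $\CF^*$ by closed small families $\CC_n$,
$n\in\om$. These are disjoint from $\CF$. The sets
\[ R_n=\{(y,x):\pi^{-1}[A_{y,x}]\in\CC_n\} \]
are closed. They cover $(2^\om\sm\Lambda)\times\Lambda$ and are disjoint from
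$\Lambda\times(2^\om\sm\Lambda)$.

Since $\Lambda$ is meager, for each $x\in\Lambda$ there are $n$ and a nonempty
clopen $U$ with $U\times\{x\}\sub R_n$. One pair $(n,U)$ serves for uncountably
many $x$. The closure of the set of these $x$ contains a perfect set, hence a
point $z\notin\Lambda$. Then $U\times\{z\}\sub R_n$. As $U$ meets $\Lambda$,
this is a contradiction.
\end{proof}

\begin{lem}\label{NOI}
For every countable $\CB\sub\CG$ there are sets $W_k\sub D$, $k\in\om$, such
that
\begin{enumerate}
\item every member of $\CG$ contains some $W_k$;
\item every $W_k$ meets every finite intersection of members of $\CB$ in an
infinite set.
\end{enumerate}
Consequently \BI{} has no winning strategy in $\GG_R(\CG)$.
\end{lem}

\begin{proof}
For $B\in\CB$ choose $A_{s_B,t_B}\sub^*B$, and take $\alpha$ such that
$M_\alpha$ misses every $t_B$. Let the $W_k$ enumerate the sets
\[ \{(C_0,C_1,\dots)\in D: K\sub C_0\sub U\}\sm e, \]
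where $K\in\CK_\alpha$, $U\supseteq K$ is clopen and $e\sub D$ is finite.

Given $A_{s,t}$, take a clopen $U\supseteq s$ missing $t$. By Lemma \ref{GAP}
there is $K\in\CK_\alpha$ with $s\sub K\sub U$. This proves (1).

A finite intersection of members of $\CB$ almost contains some $A_{s,t}$ with
$t\cap M_\alpha=\emptyset$. Given $K$ and $U$, we can therefore find clopen
sets with $K\sub C_0\sub U\sm t$ and $s\sub C_1\sub 2^\om\sm t$. All sequences
starting with $C_0,C_1$ lie in $A_{s,t}$. This proves (2).

Finally, the moves of a strategy for \BI{} form a countable family $\CB$. If
\BII{} answers in $W_k$ in round $k$, the outcome meets every member of $\CG$.
\end{proof}

\pf{THEOREM \ref{ZFC}}
Enumerate $D=\{d_l:l\in\om\}$ without repetition. Let $N=2^{<\om}$, and define
the finite-to-one map $\pi:N\to D$ by $\pi(v)=d_{|v|}$. Call a subset of $N$
\emph{thin} if it has at most one node on each level. Let $\CG'$ be the filter
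generated by the sets $\pi^{-1}[B]$, $B\in\CG$, and the complements of thin
sets.

List as $\sigma_\alpha$, $\alpha<\mathfrak c$, all functions from $N^{<\om}$ to
$\CG'$, regarded as strategies for \BI. List as
$\langle Y^\alpha_n:n\in\om\rangle$, $\alpha<\mathfrak c$, all sequences of
infinite subsets of $N$. We construct thin sets $A_\alpha$ and ultrafilters
$\CU_\alpha\supseteq\{\pi^{-1}[B]:B\in\CG\}$ such that
\begin{enumerate}
\item[(a)] $A_\alpha\cap Y^\alpha_n$ is infinite for every $n$;
\item[(b)] $\CU_\alpha$ contains the outcome of a play following
$\sigma_\alpha$;
\item[(c)] $A_\beta\notin\CU_\gamma$ for all $\beta,\gamma<\mathfrak c$.
\end{enumerate}

At stage $\alpha$, choose nodes $e(n,u)\in Y^\alpha_n$, for $u\in2^{<\om}$ and
$n\le|u|$, on pairwise distinct levels. The sets
$\{e(n,z\rest k):n\le k<\om\}$, $z\in2^\om$, are thin, satisfy (a), and are
pairwise almost disjoint. Each $\CU_\gamma$ with $\gamma<\alpha$ is
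nonprincipal, so contains at most one of them. Let $A_\alpha$ be one that
belongs to no such $\CU_\gamma$.

To find $\CU_\alpha$ we run a binary tree of plays against $\sigma_\alpha$, all
using the same levels. Choose a countable $\CB\sub\CG$ such that every value of
$\sigma_\alpha$ contains, apart from finitely many thin sets, some
$\pi^{-1}[B]$ with $B\in\CB$. Take the $W_k$ from Lemma \ref{NOI}.

Put $q_\emptyset=\emptyset$, and suppose $q_u\in N^k$ is defined for all
$u\in2^k$. There are $j\in\om$ and a finite intersection $B$ of members of
$\CB$ with the following property: whenever $d_l\in B$, each of the sets
$\sigma_\alpha(q_u)$ omits at most $j$ nodes of level $l$. Choose $l_k$, larger
than the levels used so far, with
\[ d_{l_k}\in B\cap W_k\quad\mbox{and}\quad 2^{l_k}\ge j+2^{k+1}. \]
Pick pairwise distinct nodes $v_{u,i}\in\sigma_\alpha(q_u)$ of level $l_k$, for
$u\in2^k$ and $i<2$, and let $q_{u^\frown i}=q_u{}^\frown v_{u,i}$.

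Each $z\in2^\om$ now gives a play following $\sigma_\alpha$. Its outcome $S_z$
is mapped by $\pi$ bijectively onto $S=\{d_{l_k}:k\in\om\}$. Since $S$ meets
every $W_k$, there is an ultrafilter $\CV\supseteq\CG\cup\{S\}$. Then
\[ \CV_z=\{A\sub N:\pi[A\cap S_z]\in\CV\} \]
is an ultrafilter containing $S_z$ and all $\pi^{-1}[B]$, $B\in\CG$. If $A$ is
thin and $z\ne z'$, then $\pi[A\cap S_z]\cap\pi[A\cap S_{z'}]$ is finite. So a
thin set belongs to at most one $\CV_z$. Let $\CU_\alpha$ be some $\CV_z$
containing no $A_\beta$ with $\beta\le\alpha$. This completes the construction.

Let $\CF$ be generated by the sets $\pi^{-1}[B]$, $B\in\CG$, and
$N\sm A_\alpha$, $\alpha<\mathfrak c$. Then $\CF\sub\CG'$, and
$\CF\sub\CU_\alpha\sub\CF^+$ for all $\alpha$ by (c). By (b), \BI{} has no
winning strategy in $\GG_R(\CF)$. By (a), $\CF$ is not $\om$-diagonalizable, so
\BII{} has none in $\GG_Q(\CF)$. By Lemma \ref{NOII}, \BII{} has none in
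$\GG_P(\CF)$. Hence all three games are undetermined. \qed

\pf{THEOREM \ref{HER}}
We enlarge $\CG$ so that every positive set has a countable family of limit
points at which \BII{} can aim.

Let $\CS\supseteq D$ be the set of finite sequences of compact subsets of
$2^\om$. For $p=(K_0,\dots,K_{k-1})\in\CS$ and clopen sets $U_i\supseteq K_i$,
put
\[ O(p,\vec U)=\{(L_0,\dots,L_{m-1})\in\CS:
    m\ge k\mbox{ and }K_i\sub L_i\sub U_i\mbox{ for }i<k\}. \]
These sets form a countable base of open neighbourhoods at $p$ for a topology
on $\CS$, a variant of the Pixley--Roy topology. Closed sets are \emph{trees},
that is, closed under initial segments. The set $D$ is dense, and the closure
of a point $d\in D$ consists of its initial segments. By Lemma \ref{GAP}(1),
$\CK_\beta^{<\om}\sub\cl(\CK_\alpha^{<\om})$ for $\alpha\le\beta$.

Call a tree $T\sub\CS$ \emph{$\beta$-rich} if, for every $p\in T$ and
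$x\in\Lambda_\beta$, some proper extension of $p$ in $T$ has $x$ in its last
term. Let $\ker_\beta T$ be the largest $\beta$-rich subtree of $T$, possibly
empty. For trees $T,T'$ we have
\[ \ker_\beta(T\cup T')=\ker_\beta T\cup\ker_\beta T'. \]
To see the nontrivial inclusion, let $p\in R=\ker_\beta(T\cup T')$. For each
$q\in R$ the tree $R_q$ of nodes comparable with $q$ is $\beta$-rich. Either
$R_p\sub T$, or $p$ has an extension $q\in R\sm T$, in which case
$p\in R_q\sub T'$.

For $A\sub D$ and $\alpha\le\beta<\om_1$ define, by recursion on $\beta$, the
countable tree
\[ T^\alpha_\beta(A)=\ker_\beta\Bigl(\CK_\beta^{<\om}\cap\cl A\cap
     \bigcap_{\alpha\le\xi<\beta}\cl T^\alpha_\xi(A)\Bigr). \]
The sets $\cl A,\ \cl T^\alpha_\alpha(A),\ \cl T^\alpha_{\alpha+1}(A),\dots$
decrease. We need three facts.
\begin{enumerate}
\item[(a)] $T^\alpha_\beta(A\cup B)=T^\alpha_\beta(A)\cup T^\alpha_\beta(B)$.
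\item[(b)] $T^\alpha_\beta(D)=\CK_\beta^{<\om}$, while
$T^\alpha_\beta(A)=\emptyset$ for finite $A$.
\item[(c)] If $S\sub D$ and $T^\alpha_\beta(A)\sub\cl S$, then
$T^\alpha_\gamma(A)\sub T^\beta_\gamma(S)$ for all $\gamma\ge\beta$.
\end{enumerate}
Fact (a) follows by induction, since closure, $\ker_\beta$ and decreasing
intersections all commute with finite unions. The first half of (b) follows by
induction, because $\CK_\beta^{<\om}$ is $\beta$-rich and lies in the closure
of each earlier $\CK_\xi^{<\om}$. The second half holds because a nonempty
finite tree is not rich. For (c), use induction on $\gamma$. The tree
$T^\alpha_\gamma(A)$ is a $\gamma$-rich subtree of $\CK_\gamma^{<\om}$. It is
contained in $\cl T^\alpha_\beta(A)\sub\cl S$, and in
$\cl T^\alpha_\xi(A)\sub\cl T^\beta_\xi(S)$ for $\beta\le\xi<\gamma$.

Now put
\[ \CJ=\{A\sub D:(\forall\alpha<\om_1)(\exists\beta\in[\alpha,\om_1))\
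     T^\alpha_\beta(A)=\emptyset\}. \]
Once $T^\alpha_\beta(A)$ is empty, it stays empty as $\beta$ grows. So (a) and
(b) show that $\CJ$ is a proper ideal containing the finite sets. Let $\CF$ be
the dual filter.

We check that $\CG\sub\CF$. Let $x\in\Lambda$, $y\notin\Lambda$ and
$\alpha<\om_1$. Choose $\beta\ge\alpha$ with $x\in\Lambda_\beta$ and
$y\notin M_\beta$. If $T^\alpha_\beta(D\sm A_{x,y})$ were nonempty, it would
have a node $p$ with $x$ in its last term and $y$ in no term. Choosing all
$U_i$ to omit $y$, we would get $O(p,\vec U)\cap D\sub A_{x,y}$. This
contradicts $p\in\cl(D\sm A_{x,y})$.

Let $A\in\CF^+$. By Lemma \ref{NOII}, applied to the inclusion map, \BII{} has
no winning strategy in $\GG_P(\CF\rest A)$. Now consider a strategy for \BI{}
in $\GG_R(\CF\rest A)$, and list its moves as $A\sm B_n$ with $B_n\in\CJ$. Fix
$\alpha$ such that $T^\alpha_\gamma(A)\ne\emptyset$ for all $\gamma\ge\alpha$.
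Then fix $\beta\ge\alpha$ such that $T^\alpha_\beta(B_n)=\emptyset$ for all
$n$. By (a),
\[ T^\alpha_\beta(A)=T^\alpha_\beta(A\sm B_n)\sub\cl(A\sm B_n)
   \quad\mbox{for all }n. \]
Enumerate as $O_k$, $k\in\om$, the basic neighbourhoods of the nodes of
$T^\alpha_\beta(A)$. Each meets every $A\sm B_n$, so \BII{} can answer in $O_k$
in round $k$. The outcome $S$ satisfies $T^\alpha_\beta(A)\sub\cl S$. By (c),
$T^\beta_\gamma(S)\ne\emptyset$ for all $\gamma\ge\beta$. Thus $S\notin\CJ$ and
the strategy is defeated. This proves (1).

For (2), suppose $f:\mathbb Q\to D$ witnesses $\CJ\le_K{\rm nwd}$. Then \BII{}
wins $\GG_R(\CF)$ by answering, in round $k$, in the image of the $k$-th
rational interval. Suppose instead that $f:A\to\om\times\om$ witnesses
$\mathcal{ED}\le_K\CJ\rest A$. Then \BI{} wins $\GG_R(\CF\rest A)$ by removing
the preimages of the columns already visited. Both conclusions contradict (1).

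Finally, suppose the gap is $\Sigma_1(r)$ over $HC$, and code compact sets by
subtrees of $2^{<\om}$. The tree $T^\alpha_\beta(A)$ is obtained from $A$ and
$\langle a_\xi,b_\xi:\xi\le\beta\rangle$ by an absolute recursion on countable
objects, each kernel being computed by iterated pruning. Hence
``$T^\alpha_\beta(A)=\emptyset$'' is $\Sigma_1(r)$ over $HC$. So $\CJ$ is
$\Pi_2(r)$ over $HC$, and $\CJ$ and $\CF$ are $\Pi^1_3(r)$. \qed

\pf{THEOREM \ref{EQ}}
Assume (1). Every $L[r]$ has countably many reals, so there are Cohen reals
over it. In each of (2)--(6), both $\CF^*$ and the family $\CX$ of moves of
\BI{} are $\Sigma^1_2(r)$ for some $r$. Let $T\in L[r]$ be the Shoenfield tree
on $2\times\om_1$ with $p[T]=\CF^*$. Form the trees $T^\xi$ as in Lemma
\ref{SMALL}.

For a tree $T'\in L[r]$, the set $E(p[T'])$ is the same in $L[r]$ and in $V$,
by absoluteness of well-foundedness. For $E\in L[r]$, the statement that some
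$X\in\CX$ has all its replies in $E$ is $\Sigma^1_2(r,E)$, hence absolute. By
induction, $L[r]$ computes the sequence of trees $T^\xi$ correctly. If
$T^\infty\ne\emptyset$, then \BI{} has a winning strategy. Otherwise $\CF^*$ is
covered by small families $[E]$ with $E\in L[r]$. There are countably many of
these, so \BII{} has a winning strategy.

For the rest of the proof assume $\om_1^{L[r]}=\om_1$. We refute (2)--(6).

\medskip\noindent\emph{Failure of (2) and (3).}
Use the gap constructed in $L[r]$. Then $\Lambda$ is $\Sigma^1_2(r)$. So is its
complement, since $y\notin\Lambda$ if and only if $y\notin M_\alpha$ for some
$\alpha$. Thus $\CG$ is $\Sigma^1_2(r)$. By Lemmas \ref{NOII} and \ref{NOI},
neither $\GG_R(\CG)$ nor $\GG_P(\CG)$ is determined.

\medskip\noindent\emph{Failure of (4) and (5).}
Our assumption gives an uncountable coanalytic $Z\sub2^\om$ with no perfect
subset \cite[Chapter 25]{J}. Write $\hat z=\{z\rest n:n\in\om\}$. Let $\CF^*$
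be the ideal on $2^{<\om}$ generated by the finite sets and the branches
$\hat z$, $z\in Z$. A set $A$ is in $\CF^*$ exactly when it is covered by
finitely many branches and every $z$ with $A\cap\hat z$ infinite is in $Z$.
The first condition is $F_\sigma$, so $\CF$ is coanalytic.

Closed families small for $\GG_P^+(\CF)$ are contained in $\CF^*$. If \BII{}
had a winning strategy, $\CF^*$ and hence $Z$ would be $F_\sigma$, which is
impossible.

Now let $\CA\sub\CF^*$ be analytic. The set of $z$ such that $\hat z$ meets
some member of $\CA$ infinitely is an analytic subset of $Z$, hence countable.
So $\CA$ is covered by the power sets of countably many members of $\CF^*$.
These are small for $\GG_R^+(\CF)$. By Lemma \ref{SMALL}, \BI{} has no winning
strategy in that game. Both games are therefore undetermined.

\medskip\noindent\emph{Failure of (6).}
We may assume that there are Cohen reals over every $L[r']$. Let $N$ be the set
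of triples $(k,n,e)$ with $e\sub2^n$ and $|e|\le k$. Let $\CF$ be the
$\Sigma^1_2(r)$ filter generated by
\begin{align*}
 B_x&=\{(k,n,e):x\rest n\in e\} &&(x\in2^\om\cap L[r]),\\
 B^f&=\{(k,n,e):n\ge f(k)\} &&(f\in\om^\om).
\end{align*}

Let $Y_j\sub N$, $j\in\om$, be infinite. From each $Y_j$ on which $k$ is
unbounded choose infinitely many triples, with all the chosen first coordinates
distinct. Some $B^f$ omits all these triples. If $k\le m$ on $Y_j$, then $n$ is
unbounded on $Y_j$, and so $Y_j\sub^*B_x$ for at most $m$ reals $x$. As
$2^\om\cap L[r]$ is uncountable, some $B_x\cap B^f\in\CF$ almost contains no
$Y_j$. Thus \BII{} has no winning strategy in $\GG_Q(\CF)$.

Let $\sigma$ be a strategy for \BI. A Cohen real over $L[r,\sigma]$ gives a
generic branch through the countable tree of positions following $\sigma$. For
each finite $s\sub2^\om\cap L[r]$, genericity puts
$(|s|,n,\{x\rest n:x\in s\})$ in the outcome for infinitely many $n$. The
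outcome therefore meets every member of $\CF$, and $\sigma$ is not winning.
\qed

\pf{THEOREM \ref{MATH}}
Let $W$ be the final model and $V_\alpha$, $\alpha<\om_2$, the intermediate
models. We use the following standard facts \cite{BJ,Bl}. The cardinal $\om_1$
is preserved, every real of $W$ lies in some $V_\alpha$, and
$\mathfrak h=\mathfrak b=\om_2$ in $W$. Moreover $W$ has the Laver property
over each $V_\alpha$: if $y\in\om^\om\cap W$ is bounded by a function in
$V_\alpha$, then there is $S\in V_\alpha$ with $y(n)\in S(n)$ and
$|S(n)|\le2^n$ for all $n$. Our use of this property is modelled on Miller's
proof that there are no Q-points in Laver's model \cite{M1}.

Let $\CI=\CF^*$ be $\Sigma^1_2(r)$, where $r\in M=V_\alpha$. Since
$\om_1^M=\om_1^W$, in $W$ we can write $\CI=\bigcup_{\xi<\om_1}\CI_\xi$, where
the $\CI_\xi$ are Borel sets given by a sequence of codes in $M$.

Each $\CI_\xi$ generates, with the finite sets, an analytic ideal. By
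Talagrand's theorem \cite[Proposition 1.1]{L} there is a partition of $\om$
into intervals such that no member of $\CI_\xi$ contains infinitely many of
them. As $\mathfrak b>\om_1$, one partition works for all $\xi$. Hence $\CF$ is
meager.

Assume now that \BII{} has no winning strategy in $\GG_Q(\CF)$, so that $\CI$
is $\om$-hitting in $W$. We show that $\CF$ is not a weak Q-filter.

\begin{claim}\label{CL}
In $M$, let $B\sub\om$ be infinite, let $\langle f_i:i\in\om\rangle$ be a
sequence of finite-to-one functions from $B$ to $\om$, and let $g\in\om^\om$.
There are $\xi<\om_1$ and $B'=\{k_0<k_1<\cdots\}\sub B$ in $M$ such that the
following holds in both $M$ and $W$:
\begin{enumerate}
\item[$(*)$] whenever $i_j\le g(k_j)$ for all $j$, the set
$\{f_{i_j}(k_{j+1}):j\in\om\}$ is contained in a member of $\CI_\xi$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a recursive $e:\om\to\om$ taking each value infinitely often. Define a
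Borel map on infinite subsets $c=\{c_0<c_1<\cdots\}$ of $B$ by
\[ \Phi(c)=\{f_{e(l)}(c_l):l\in\om\}. \]
Work in $W$. For each infinite $C\sub B$, some member of $\CI$ meets every
$f_i[C]$ in an infinite set. Hence $\Phi(c)\in\CI$ for some infinite $c\sub C$.

We assert that there are $\xi$, a finite $a\sub B$ and an infinite $C\sub B$
above $a$ such that
\[ \Phi(a\cup c)\in\CI_\xi\quad\mbox{for all infinite }c\sub C.
   \tag{$**$} \]
Suppose not, and fix $\xi$. By the Galvin--Prikry theorem, given $a$ we can
shrink any $C$ so that $\Phi(a\cup c)\notin\CI_\xi$ for all infinite
$c\sub C$. Perform a fusion, treating at each step all $a\sub B$ bounded by the
last point chosen. This shows that the sets $C$ such that
\[ \Phi(c)\notin\CI_\xi\quad\mbox{for all infinite }c\sub B
   \mbox{ with }c\sub^*C \]
form a dense open subset of $([B]^\om,\sub^*)$. As $\mathfrak h>\om_1$, some
$C$ has this property for every $\xi$. This contradicts the previous paragraph.

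For fixed $\xi$, statement $(**)$ is $\Pi^1_1$ in $a$, $C$ and parameters from
$M$. By Shoenfield absoluteness we may take $C\in M$, and then $(**)$ holds in
both models.

In $M$ choose $k_0<k_1<\cdots$ in $C$ so far apart that, for all $l\le k_j+1$
and $i\le g(k_j)$, there is $l'$ with
\[ e(l')=i\quad\mbox{and}\quad l\le l'\le l+|C\cap(k_j,k_{j+1})|. \]
Given numbers $i_j\le g(k_j)$ in either model, build a set $c$ starting from
$a\cup\{k_0\}$. Suppose the part ending with $k_j$ has $l$ elements. Take $l'$
as above for $i_j$, add $l'-l$ points of $C\cap(k_j,k_{j+1})$, and then add
$k_{j+1}$. Thus $k_{j+1}=c_{l'}$, and so $f_{i_j}(k_{j+1})\in\Phi(c)$. Since
$\Phi(c)\in\CI_\xi$ by $(**)$, we obtain $(*)$.
\end{proof}

Let $m=\{m_0<m_1<\cdots\}$ be the Mathias real with $V_{\alpha+1}=M[m]$. It
suffices to show that the range of $y$ is in $\CI$ whenever $y\in W$ and
$y(n)\in[m_n,m_{n+1})$ for all $n$. By the Laver property there is $S\in M[m]$
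with $y(n)\in S(n)$ and
\[ S(n)\sub[m_n,m_{n+1}),\qquad |S(n)|\le2^n. \]
Take a name $\dot S\in M$ forced to have the two displayed properties.

Work in $M$ and let $(s,B)$ be any Mathias condition. Once $m_{n+1}$ is known,
$\dot S(n)$ has finitely many possible values. By pure decision and fusion we
can shrink $B$ so that the following holds. For every finite $t\sub B$ with
$|t|\ge2$, the condition $(s\cup t,B\sm(\max t+1))$ decides
$\dot S(|s|+|t|-2)$, say as $S_t$.

For a nonempty finite $u\sub B$, the sets $S_{u\cup\{k\}}$ with $k\in B$ above
$u$ have bounded size. By a second fusion we may assume that, for every $u$,
they form a $\Delta$-system. Its root $R_u$ is contained in $[\max u,\om)$. Put
\[ E_u(k)=(S_{u\cup\{k\}}\sm R_u)\cup R_{u\cup\{k\}}\cup\{k\}. \]
For fixed $u$, these sets have bounded size and their minima tend to infinity
with $k$. Hence there are finitely many finite-to-one functions on $B$ whose
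values at $k$ cover $E_u(k)$, for all $k\in B$ above $u$. List the functions
obtained from all $u$ as $\langle f_i:i\in\om\rangle$. Let $g(k)$ bound the
indices of those obtained from sets $u\sub[0,k]$. Claim \ref{CL} now gives
$\xi$ and $B'=\{k_0<k_1<\cdots\}$.

Thus the conditions $(s,B')$ admitting data as above which satisfy $(*)$ in $M$
form a dense set belonging to $M$. Fix one in the generic filter, so that
$m\sm s\sub B'$. Being $\boldsymbol\Pi^1_2$, its statement $(*)$ also holds in
$W$.

Let $u_n=\{m_0,\dots,m_{n-1}\}\sm s$. For $n>|s|$,
\[ y(n)\in S(n)=S_{u_{n+2}}\sub E_{u_n}(m_n)\cup E_{u_{n+1}}(m_{n+1}). \]
If $m_n=k_{j+1}$, then $u_n\sub[0,k_j]$. So every element of $E_{u_n}(m_n)$ has
the form $f_i(k_{j+1})$ with $i\le g(k_j)$. Divide the integers $n>|s|$ into
two classes according to whether $y(n)\in E_{u_n}(m_n)$. Within each class,
different $n$ use different $k_{j+1}$. The range of $y$ is therefore covered by
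a finite set and two sets of the form in $(*)$, and so belongs to $\CI$. \qed

\pf{COROLLARY \ref{CON}}
By Theorems \ref{HER} and \ref{EQ}, each of the statements in (1) and (3)
implies $\om_1^{L[r]}<\om_1$ for all reals $r$. It follows that $\om_1$ is
inaccessible in $L$.

Conversely, L\'evy collapse an inaccessible cardinal to $\om_1$. By
\cite[Theorem 4]{GN}, in $L(\mathbb R)$ of the extension the five games are
determined for all filters, and all ideals satisfy the Category Dichotomy.
Plays and Kat\v etov functions are coded by reals. Hence the same holds in the
full extension for projective filters and ideals.

Part (2) follows from Theorem \ref{MATH} and the reduction to five games in the
introduction. \qed

\section{Conclusion}

Each of the five games has an undetermined instance in ZFC. Theorem \ref{ZFC}
covers three of them. For $\GG_R^+$ and $\GG_P^+$, the familiar ideal of
branches from the proof of Theorem \ref{EQ} works with $Z=\Lambda$. The
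corresponding question for $\GG(\CF,\fso,\CF)$ is, by
\cite[Theorem 2.15]{L}, the long-standing problem of whether non-meager
P-filters exist in ZFC. We have nothing to add to it.

The computation of consistency strength is complete for $\Sig$ filters, but for
projective filters we have not settled the case of $\GG_Q$. By Theorem
\ref{EQ}, a model of its determinacy in which $\om_1$ is not inaccessible in
$L$ must lack Cohen reals over some $L[r]$. In particular, projective sets
cannot all have the Baire property there. Our proof of Theorem \ref{MATH}
relies on the Ramsey property of $\Sig$ sets and does not reach higher levels.

\medskip
\noindent\textbf{Problem 1:} Does the determinacy of $\GG_Q$ for all projective
filters imply that $\om_1$ is inaccessible in $L$?

\medskip
The counterexample in Theorem \ref{HER} is $\Pi^1_3$, and we do not know
whether this can be lowered under the same hypothesis.

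\medskip
\noindent\textbf{Problem 2:} Does the Category Dichotomy for $\Sig$ ideals
already imply that $\om_1^{L[r]}<\om_1$ for every real $r$?

\end{document}
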